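\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bl}{\blacklozenge}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\ww}{\mathtt{w}}
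\newcommand{\ol}{\overline}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Heights of motivic special classes]{Heights of motivic special classes on unitary Shimura curves via a mixed kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Liu recently obtained a Gross--Zagier type formula in arbitrary balanced weight and with arbitrary ramification: the heights of motivic special classes on a compact unitary Shimura curve are the Fourier coefficients of a kernel function for central $L$-derivatives. In this article, we give a shorter proof, in which a theta series times an Eisenstein series on $\mathrm{U}(1,1)$ replaces the doubling Eisenstein series. The archimedean comparison becomes a short computation with the exponential integral, and the good primes need only Gross's theorem on canonical liftings. We obtain the kernel in closed form and on all Schwartz functions.
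\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Gross and Zagier \cite{GZ86}, one expects the central derivative of a self-dual $L$-function of sign $-1$ to be a height. For a Hilbert cusp form of parallel weight $2$ and a character of a CM extension, this was established by Yuan--Zhang--Zhang \cite{YZZ13}, and by Liu \cite{Liu11,Liu12} in the form of an arithmetic inner product formula. In higher weight, the formulae of S.~Zhang \cite{Zha97}, Qiu \cite{Qiu}, Lilienfeldt--Shnidman \cite{LS} and Du \cite{Du} live on Kuga--Sato varieties over modular curves. Compact Shimura curves were reached by Liu \cite{Liu26b}, who attaches a relative motive to every balanced weight, constructs special classes in its motivic cohomology, and computes their heights.

In this article, we give a shorter proof of his main result, \cite[Theorems~1.5 and~1.6]{Liu26b}. From \cite{Liu26b} we take only the construction of the objects that appear in the statement.

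\subsection{The main theorem}

Let $E/F$ be a CM extension such that $E$ contains an imaginary quadratic field. Put $d=[F:\Q]$, $\A=\A_F$ and $G=\mathrm{U}(1,1)$. Let $V$ be an incoherent totally positive definite hermitian space of rank $2$, with unitary group $H$, whose Shimura curves $X_L$ are proper. For a balanced hermitian weight $\lambda$, let $\cA_\lambda$ be the space of holomorphic cusp forms on $G(\A)$ of weight $\lambda$. The special classes $Z_t(\phi)_L(g)$ and their height pairing are recalled in Chapter~\ref{s:height}, and the remaining notation in \S\ref{ss:notation}.

Fix a finite set $\Diamond$ of rational primes containing those ramified in $E$, and the stabilizer $L^\Diamond$ of a self-dual lattice in $V^{\infty,\Diamond}$. Fix a nonempty set $\bl$ of places of $F$ above $\Diamond$ that contains all the nonsplit ones and is not a single split place. We call a pair $\phi_1,\phi_2\in\sS(V^\infty)^{L^\Diamond}$ \emph{regular} if, whenever $\phi_1(x_1)\phi_2(x_2)\neq0$, the Gram matrix of $(x_1,x_2)$ is invertible at every $v\in\bl$ and $x_1$ has nonzero norm at every nonsplit $v\in\bl$.

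\begin{theorem}\label{th:main}
Suppose that $\lambda\neq0$. There is a $G(\A^\infty)^2$-equivariant linear map
\[
\fI\colon\sS((V^\infty)^2)\to\cA_\lambda\otimes\ol{\cA_\lambda}
\]
with the following properties.
\begin{enumerate}
\item For every regular pair $(\phi_1,\phi_2)$, every neat $L$ fixing it, and all $g_1,g_2\in G(\A^\bl)$,
\[
\fI(\phi_1\otimes\ol{\phi_2})(g_1,g_2)=\vol^\natural(L)\sum_{t_1,t_2\gg0}\langle Z_{t_1}(\phi_1)_L(g_1),Z_{t_2}(\phi_2)_L(g_2)\rangle,
\]
and the sum converges absolutely.
\item For every holomorphic cuspidal representation $\pi$ of weight $\lambda$, all $\varphi_1,\varphi_2\in\pi\cap\cA_\lambda$, and every $\Phi$,
\[
\iint_{[G]^2}\fI(\Phi)(g_1,g_2)\ol{\varphi_1(g_1)}\varphi_2(g_2)\,dg_1dg_2=\frac{L'(\frac12,\pi)}{b_2(0)}\Bigl(-\frac{\pi}{4}\Bigr)^d\fZ^\natural(\varphi_1,\varphi_2,\Phi).
\]
\end{enumerate}
\end{theorem}

The pairs allowed in \cite{Liu26b} are regular in our sense. Restricting $\fI$ to the module they generate gives the two theorems quoted above; on that module, $\fI$ is determined by (1) and weak approximation.

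\subsection{Relation to earlier work}

The proof in \cite{Liu26b} compares heights with the derivative of an Eisenstein series on $\mathrm{U}(2,2)$. We fix one of the two special classes and work on $G$ alone. This has three effects.
\begin{itemize}
\item At real places, \cite{Liu26b} relies on the arithmetic Siegel--Weil formula for Funke--Millson forms, which is the subject of the separate article \cite{Liu26a}. Here \S\ref{ss:arch} takes its place.
\item At good inert places, Gross's theorem \cite{Gro86} replaces the theorem of Li--Zhang \cite{LZ22}.
\item The two kinds of bad nonsplit places are treated together, and no preliminary theorem on independence of $\ell$ is needed. For the heights in Theorem~\ref{th:main}, that independence is a consequence.
\end{itemize}
One step has no counterpart in \cite{Liu26b}. There, equivariance of $\fI$ at the places in $\bl$ is treated as formal. We were unable to see this, since translation at those places destroys regularity. What is needed is that representations attached to the wrong hermitian space do not occur in the heights. We deduce this in \S\ref{ss:vanishing} from the known modularity in weight $\lambda=0$ and the Ramanujan conjecture.

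Several ideas are borrowed. The mixed kernel and the shape of its derivative come from \cite{GZ86,BY09,YZZ13}. Qiu \cite{Qiu} used such a kernel in higher weight over modular curves, and his is the closest earlier argument. Heights with coefficients go back to Brylinski \cite{Bry89}. That Kudla's Green function differs from the harmonic one by an automorphic error is a theme of \cite{KRY06,ES18,LL21,Liu26b}; see also \cite{PCD}. Lemma~\ref{le:schwartz} follows the pattern of \cite[Chapter~8]{YZZ13} and \cite{Liu26b}. In \S\ref{ss:vanishing} we extract a local identity from global modularity, in the spirit of W.~Zhang \cite{Zha21}, by a limit argument of Burger--Sarnak type \cite{BS91}.

\subsection{Structure of the article}

Chapter~\ref{s:rep} introduces the mixed kernel. Chapter~\ref{s:height} reduces local heights to computations on the curve, and Chapter~\ref{s:local} carries them out. Theorem~\ref{th:main} is proved in Chapter~\ref{s:proof}.

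\subsection{Notation and conventions}\label{ss:notation}

\begin{itemize}
\item Let $\eta$ be the quadratic character of $E/F$ and $\psi$ the standard character of $\A/F$. Put $b_2(s)=L(2s+1,\eta)\zeta_F(2s+2)$. All $L$-functions are complete.

\item Let $m(a)$, $n(b)$, $\ww$ be the usual elements of $G$, let $B=MN$ be the Borel subgroup, and let $K_v$ be the standard maximal compact subgroup. At a finite place, $K_v$ has volume $1$. At a real place, $dg=db\,dy\,dk/4y^2$ with $y=a\bar a$. We write $(\;,\;)$ for the Petersson product.

\item On a hermitian space $V'$, put $Q(x)=\frac12(x,x)$ and $V'[t]=Q^{-1}(t)$. Vector spaces carry self-dual measures, and $V'[t]$ the quotient measure. In rank $2$, the Weil representation is given by
\[
\omega(n(b)m(a))\phi(x)=\psi(bQ(x))|a|_E\,\phi(xa),\qquad\omega(\ww)\phi=\gamma_{V'}\widehat\phi.
\]
The number $\vol^\natural(L)$ is the Tamagawa volume of $H(F_\infty)L$.

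\item We record a balanced weight $(\lambda_u,-\lambda_{\bar u})_u$ as a tuple of integers $\lambda_u\geq0$ indexed by $u\colon E\to\C$, and put $l_v=\lambda_u+\lambda_{\bar u}$. For $V'$ of rank $2$, let $V'_\lambda$ be the harmonic part of $\bigotimes_u\mathrm{Sym}^{\lambda_u}V'_u$, with its hermitian form. Let $\mu(x)\in V'_\lambda$ be the projection of $\bigotimes_ux^{\otimes\lambda_u}$.

\item Define $q_t$ on $G(F_\infty)$ by $\omega(g)(\ee^{-2\pi\Tr Q}\mu)(x)=q_{Q(x)}(g)\mu(x)$ for $x\in V_\infty$. Then $\cA_\lambda$ consists of the cusp forms whose Fourier coefficients have the shape $\varphi_t(g)=q_t(g_\infty)W_{\varphi,t}(g^\infty)$.

\item For a large finite set $S$ of finite places, the normalized doubling zeta integral is
\[
\fZ^\natural(\varphi_1,\varphi_2,\phi_1\otimes\ol{\phi_2})=(-1)^{d+1}\frac{b_{2,S}(0)}{L(\frac12,\pi_S)}\int_{G(F_S)}\ol{(\pi(g)\varphi_1,\varphi_2)}\,(\omega(g)\phi_1,\phi_2)_{L^2}\,dg.
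\]
The sign is $\prod_{v<\infty}\gamma_{V_v}$, which comes from the Siegel--Weil section.
\end{itemize}

\section{Preliminaries on representation theory}\label{s:rep}

In this chapter, we construct the analytic kernel. Until \S\ref{ss:end}, the weight $\lambda=0$ is allowed.

\subsection{Known results}

We use the following three theorems.
\begin{description}
\item[(A1)] \emph{Theta dichotomy} \cite{HKS96,Pau98,GG11}. An irreducible tempered representation $\pi_v$ of $G(F_v)$ is a quotient of $\sS(V')$ for exactly one space $V'=V(\pi_v)$ of rank $2$. If $\pi$ is holomorphic cuspidal of balanced weight, then $V(\pi)$ is totally positive definite; if moreover $V(\pi)$ is incoherent, then $L(\frac12,\pi)=0$.
\item[(A2)] \emph{Ramanujan conjecture} (\cite[Theorem~1.2]{Car12}, with base change \cite{Rog90}). Such a $\pi$ is tempered at every place. So is every automorphic representation of a totally definite unitary group of rank $2$, other than a character.
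\item[(A3)] \emph{Modularity in weight zero} \cite[Theorem~3.5]{Liu11}. For $\lambda=0$ and every $\phi\in\sS(V^\infty)^L$, every linear functional on $\mathrm{CH}^1(X_L)_\C$ takes Kudla's series $\sum_{t\geq0}Z_t(\phi)_L(g)$ to an automorphic form on $G(\A)$.
\end{description}

\subsection{The mixed kernel}

Fix $t_0\gg0$ in $F$ and $e\in V[t_0]$. Write $V=W\oplus U$ with $W=\A_Ee$, and write $x=y+z$ accordingly. The stabilizer of $e$ is the norm one torus $T=\mathrm{U}(U)$. We give $T(F_v)$ the measure of any nonempty $U_v[n]$ with $n\neq0$. The regularized product of these is the Tamagawa measure, so $\vol[T]=2$.

For $v$ nonsplit, changing $U_v$ gives a space $V^{(v)}=Ee\oplus U^{(v)}$ over $E$. When $v$ is fixed, we denote it by $V^\star$ and its unitary group by $H^\star$.

In weight zero we must remove characters of $H$. Fix two split places $w_1,w_2\notin\bl$ and subgroups $\mathrm{SL}_2(O_{F_{w_i}})\subset H(F_{w_i})$. If $\lambda=0$, let $\epsilon$ be the product of the two projectors that kill the invariants of these subgroups. If $\lambda\neq0$, put $\epsilon=1$.

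\begin{definition}\label{de:adm}
A function $\phi^\infty=\bigotimes\phi_v\in\sS(V^\infty)$ is \emph{admissible} if $\epsilon\phi^\infty=\phi^\infty$ and
\begin{enumerate}
\item for $v\in\bl$, we have $Q(z)\neq0$ on the support of $\phi_v$, and also $Q(x)\neq0$ if $v$ is nonsplit;
\item for inert $v\notin\bl$, $\phi_v$ is the characteristic function of $\Lambda_v=O_{E_v}e\oplus O_{E_v}e'$, where $e'\in U_v[t_0]$.
\end{enumerate}
We put $\phi=\phi_\infty\otimes\phi^\infty$, where $\phi_\infty(x)=(\mu(x),\mu(e))\,\ee^{-2\pi\Tr Q(x)}$.
\end{definition}

Choose a Hecke character $\chi$ extending $\eta$, so that $\omega=\omega_W\otimes\omega_U$. A \emph{section} at $v$ is a finite sum of functions
\[
\Xi_s(g,y)=\omega_W(g)\phi_W(y)\,f_s(g),\qquad g\in G(F_v),\ y\in W_v,
\]
where $f_s$ is a holomorphic section of $\mathrm{Ind}_B^G\chi^{-1}|\cdot|_E^s$. For $\phi'$ on $V_v$ or $V_v^\star$, the function $\Xi_{\phi'}(g,y)=\omega(g)\phi'(y)$ is the value of a section at $s=0$. At a finite nonsplit place, these two families span all values at $s=0$ \cite{KS97}.

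Fix an admissible $\phi$, and put $\Xi_{v,s}=\Xi_{\phi_v}\delta_v^s$. Here $\delta_v(n(b)m(a)g)=|a|_E\delta_v(g)$, and $\delta_v=1$
\begin{itemize}
\item on $\ww N(F_v)$, if $v\in\bl$;
\item on the hyperspecial subgroup fixing $\phi_v$, if $v\notin\bl$ is inert;
\item on $K_v$, otherwise.
\end{itemize}
The first choice makes sense because $\Xi_{\phi_v}$ vanishes near $B(F_v)$, by Definition~\ref{de:adm}(1). The \emph{mixed kernel} is
\[
I(s,g)=\sum_{\gamma\in B(F)\backslash G(F)}\sum_{y\in Ee}\Xi_s(\gamma g,y).
\]
It is a finite sum of theta series times Eisenstein series, and is holomorphic at $s=0$. Write $I'$ for its derivative there. On Siegel sets, $I'=O(|a|_E^{1+\varepsilon})$.

For $v$ finite and nonsplit and $\phi^\star\in\sS(V_v^\star)$, put
\[
\theta(g,\phi^\star)=\int_{[T]}\sum_{x\in V^\star}\omega(g)(\phi^\star\otimes\phi^v)(\tau^{-1}x)\,d\tau.
\]
It lies in $\cA_\lambda$, because $\omega(g)\phi^v(0)=0$ for all $g$. By the Siegel--Weil formula for $\mathrm{U}(1)$, it equals $I(0,g)$ formed with $\Xi_{\phi^\star}$ in place of $\Xi_{\phi_v}$.

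\subsection{Fourier expansion and Petersson products}

For a section as above, put
\[
\cW_v(s,g;y,n)=\omega_W(g)\phi_W(y)\int_{F_v}f_s(\ww n(b)g)\psi(-nb)\,db,
\]
extended linearly and by analytic continuation. Fourier inversion gives, for $n\neq0$,
\begin{equation}\label{eq:sw}
\cW_v(0,g;y,n)=\gamma_{U_v}\int_{U_v[n]}\omega(g)\phi_v(y+z)\,dz.
\end{equation}
For nonsplit $v\notin\bl$, possibly real, and $x=y+z\in V_v^\star$ with $z\neq0$, put
\[
k_v(g,x)=\frac{\cW'_v(0,g;y,Q(z))}{\gamma_{U_v}\vol T(F_v)},\qquad
\cK_v(g)=\int_{[T]}\sum_{x\in V^\star\setminus Ee}k_v(g_v,\tau^{-1}x)\,\omega(g)\phi^v(\tau^{-1}x)\,d\tau.
\]
Since $\cW_v(0,g;y,Q(z))=0$, left translation of $k_v$ by $B(F_v)$ obeys the formulae of the Weil representation.

\begin{lem}\label{le:fourier}
On $G(\A^\bl)$, we have $-I'=\sum_{v\notin\bl}\cK_v$, the sum being over nonsplit places. If $v\notin\bl$ is inert, then
\[
k_v(1,x)=(\ord_v(Q(z)/t_0)+1)\log\|v\|
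\]
when $y\in O_{E_v}e$ and $Q(z)/t_0$ is integral, and $k_v(1,x)=0$ otherwise.
\end{lem}

\begin{proof}
By the Bruhat decomposition,
\[
I(s,g)=\sum_y\Xi_s(g,y)+\sum_y\sum_{n\in F}\prod_v\cW_v(s,g_v;y,n).
\]
Let $v\in\bl$. Then $\Xi_{v,s}(1,y)=0$. Moreover, $\cW_v(s,1;y,n)$ is independent of $s$ by the choice of $\delta_v$, and it vanishes unless $n$ is a nonzero value of $Q$ on $U_v$. So only terms with $n\neq0$ remain.

By \eqref{eq:sw}, such a term acquires a zero at $s=0$ from every place where $U$ does not represent $n$, and there is at least one such place. It contributes to $I'$ only if there is exactly one, say $v$, and $v\notin\bl$. Then $U^{(v)}[n]$ is a $T(F)$-torsor. Now \eqref{eq:sw} and $\prod_v\gamma_{U_v}=-1$ give the first assertion.

For the second, scaling $Q$ by $c$ amounts to conjugating $G$ by $\mathrm{diag}(c,1)$, and leaves $k_v(1,x)$ unchanged. So we may assume $t_0=1$. Then $\gamma_{U_v}\vol T(F_v)=1+\|v\|^{-1}$, and
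\[
\cW_v(s,1;y,n)=\mathbf 1_{O_{E_v}e}(y)\,(1+\|v\|^{-1-2s})\sum_{i=0}^{\ord n}(-\|v\|^{-2s})^i.
\]
Differentiating, with $\ord n$ odd, gives the formula.
\end{proof}

Let $\pi_v$ be tempered, and let $\xi$ belong to its Whittaker model for $b\mapsto\psi(t_0b)$. Put
\[
Z_v(\Xi_s,\xi)=\int_{N(F_v)\backslash G(F_v)}\Xi_s(g,e)\ol{\xi(g)}\,dg.
\]
It converges absolutely for $\mathrm{Re}\,s>-\frac12$, since $\xi(m(a)k)=O(|a|_E^{1/2-\varepsilon})$. By (A1),
\begin{equation}\label{eq:zero}
Z_v(\Xi_{\phi'},\xi)=0\qquad\text{for }\phi'\in\sS(V')\text{ and }V'\not\simeq V(\pi_v).
\end{equation}

\begin{lem}\label{le:rs}
Let $\varphi\in\pi\cap\cA_\lambda$ with $\varphi_{t_0}=\prod_v\xi_v$. For every large finite set $S$ of places,
\[
(I(s,\cdot),\varphi)=\frac{L^S(s+\frac12,\pi)}{L^S(2s+1,\eta)}\prod_{v\in S}Z_v(\Xi_{v,s},\xi_v).
\]
\end{lem}

\begin{proof}
Unfold the sum over $\gamma$. The term $y=0$ vanishes by cuspidality, and $M(F)$ permutes the other $y$ simply transitively. This leaves $\int_{N(\A)\backslash G(\A)}\Xi_s(g,e)\ol{\varphi_{t_0}(g)}\,dg$.

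For $v\notin S$, put $X=\|v\|^{-s-1/2}$ and apply the Casselman--Shalika formula. If $v$ splits, the local integral is
\[
\sum_{i,j\geq0}X^{i+j}\mathrm{ch}_{(i,-j)}=(1-X^2)L(s+\tfrac12,\pi_v),
\]
where $\mathrm{ch}$ denotes a character of $\mathrm{GL}_2(\C)$ at the Satake parameter. If $v$ is inert and the base change has parameters $\beta^{\pm1}$, it is
\[
\sum_{i\geq0}X^{2i}(\beta^i+\beta^{i-1}+\dots+\beta^{-i})=(1+X^2)L(s+\tfrac12,\pi_v).\qedhere
\]
\end{proof}

\section{Height pairing of motivic special classes}\label{s:height}

In this chapter, we recall the objects of \cite{Liu26b} and express their local heights on the curve.

\subsection{Special classes}

After a finite base extension, by whose degree all heights are divided, $X_L$ carries an abelian scheme $Y$ built from the universal ones. The motive of weight $\lambda$ is a summand of the relative motive of $Y$ in two complementary degrees. It realizes to the automorphic local system $\cV$ attached to $V_\lambda$, and Poincar\'e duality between the two copies is the hermitian form.

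For $x\in V^\infty[t]$ with $t\gg0$, the class $z(x)_L$ is represented, in either degree, by a cycle in the fibres over the special divisor $Z(x)_L$. Its class in each fibre is $\mu(x)$. Thus we may regard
\[
Z_t(\phi)_L=\sum_{x\in L\backslash V^\infty[t]}\phi(x)z(x)_L,\qquad Z_t(\phi)_L(g)=q_t(g_\infty)Z_t(\omega(g^\infty)\phi)_L
\]
as divisors with coefficients in $\cV$. The geometric points of $Z(e)_L$ are $T(F)\backslash T(\A^\infty)/(L\cap T(\A^\infty))$.

The pairing $\langle\;,\;\rangle$ is Beilinson's height \cite{Bei87} on $Y$. It takes values in $\C\otimes\Q_\ell$, for a prime $\ell$ of good reduction. We fix an arbitrary embedding $\Q_\ell\to\C$ and so obtain complex values. The final formula will depend on neither $\ell$ nor the embedding, and therefore holds in $\C\otimes\Q_\ell$.

For disjoint supports, the height is the sum of archimedean indices and of the terms $\log\|u\|\,\langle\;,\;\rangle_u$ at finite places $u$ of $E$. If $u\mid\ell$, the index is an intersection number on a smooth model, and we compute it with another prime in place of $\ell$. With this convention the local indices make sense at every level and satisfy the projection formula.

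\subsection{Local heights}

Let $D_1$ and $D_2=\sum_PP\otimes\nu_P$ be disjoint divisors of the above kind for which the height is defined.

Let $u$ be finite, and let $R$ be the ring of integers of $\breve E_u$. Let $\cX$ be a regular projective model of $X_L$ over $R$ to which $\cV$ extends. Divisors on $\cX$ with coefficients in $\cV$ are intersected by weighting each multiplicity with the hermitian product of the coefficients. Call such a divisor \emph{flat} if it is orthogonal to $C\otimes\nu$ for every vertical component $C$ and every section $\nu$ of $\cV$ on the normalization $\widetilde C$.

\begin{lem}\label{le:finite}
If $\cD$ is a flat extension of $D_1$, then $\langle D_1,D_2\rangle_u=\cD\cdot\ol{D_2}$, where $\ol{D_2}$ is the Zariski closure.
\end{lem}

\begin{proof}
Beilinson's index is the linking number of the two refined $\ell$-adic classes. The direct image of $\Q_\ell$ from $Y$ splits under the multiplication maps, compatibly with cup products. So the linking number can be computed on the curve. There one chooses $\gamma\in H^1(X_L\setminus|D_1|,\cV(1))$, over $\breve E_u$, with residue $D_1$. The index is the sum over $P$ of the valuations of the Kummer classes $(\gamma|_P,\nu_P)$.

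By proper base change and duality on the curves $\widetilde C$, flatness means that the class of $\cD$ in $H^2(\cX,\cV(1))=\bigoplus_CH^2(\widetilde C,\cV(1))$ vanishes. Hence we may choose $\gamma$ on $\cX\setminus|\cD|$ with residue $\cD$. Pulling this residue back to the normalized closure of each $P$ gives the formula.
\end{proof}

Now let $v$ be real, and regard $X_L$ as a Riemann surface at $v$. Locally constant sections of the torus bundle $Y\to X_L$ act on $Y$ by holomorphic translations. The currents invariant under them are the currents on $X_L$ with values in the relative cohomology, and $d$ acts as the flat connection. Thus $dd^c$ takes sections of the Hodge component $\cV^{0,0}$ to $\cV^{0,0}$-valued $2$-forms. It kills the $(0,0)$-component of a flat section, since every component of a closed form is $dd^c$-closed.

\begin{lem}\label{le:green}
Suppose that $\epsilon D_1=D_1$.
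\begin{enumerate}
\item Write $dd^c$ as an operator $\Box$ times the invariant area form. Then $\Box$ is invertible on smooth sections of $\cV^{0,0}$ fixed by $\epsilon$.
\item The contribution of $v$ to $\langle D_1,D_2\rangle$ is $\sum_P(\mathcal G(P),\nu_P)$, where $\mathcal G$ is the section of $\cV^{0,0}$ with $\epsilon\mathcal G=\mathcal G$ and $dd^c\mathcal G+\delta_{D_1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The fibre of $\cV^{0,0}$ at $h\in H^\star(\A)$ is spanned by the translates of $h_\infty\mu(e)$ under the compact factors of $H^\star(F_\infty)$. We may therefore identify a section $\sigma$ with the function $h\mapsto(\sigma(h),h_\infty\mu(e))$ on $[H^\star]$. The operator $\Box$ is invariant, has the symbol of the Laplacian, and kills the components of flat sections. So it is a nonzero multiple of the Casimir operator of $\mathrm{SU}(V_v^\star)$ minus its eigenvalue on $V^\star_\lambda$. In particular it is elliptic and self-adjoint.

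An irreducible representation of $\mathrm{SU}(1,1)$ is determined by its infinitesimal character and one $K$-type. So an element of $\ker\Box$ generates copies of $\mathrm{Sym}^{l_v}$, which are unitary and hence trivial. By strong approximation, the element is invariant under $\mathrm{SU}(V^\star)(\A)$. This forces it to vanish if $\lambda\neq0$, or if $\lambda=0$ and it is fixed by $\epsilon$. This proves (1).

For (2), each of the two embeddings above $v$ contributes half the integral, over the second cycle, of a current $\mathfrak g$ on $Y$ with $dd^c\mathfrak g+\delta_{D_1}=0$. Translate the cycle in the fibre $Y_P$ by $a\in Y_P$. The integral is a pluriharmonic function of $a$, hence constant. So we may average $\mathfrak g$ over translations. Only the part of the average that is a section of $\cV^{0,0}$ pairs with $\nu_P$, and it satisfies the same equation. Its projection by $\epsilon$ is $\mathcal G$, by (1).
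\end{proof}

For admissible $\phi$, we now put
\[
\cH(g)=\cH(g,\phi)=\frac{2}{\deg Z(e)_L}\sum_{t\gg0}\langle Z_t(\phi^\infty)_L(g),\epsilon z(e)_L\rangle,\qquad g\in G(\A^\bl).
\]
For the moment this is a formal series. The supports are disjoint by Definition~\ref{de:adm}(1). Let $\cH_v$ be the contribution of the places above $v$; it is independent of $L$. The normalizing factor turns a sum over $Z(e)_L$ into $\int_{[T]}$. We always take Green functions and flat extensions fixed by $\epsilon$, which allows us to drop $\epsilon$ from $z(e)_L$.

\section{Computation of local heights}\label{s:local}

In this chapter, we prove the following comparison. By an \emph{error term at $v$} we mean a smooth $K$-finite function on $[G]$ that is $O(|a|_E)$ on Siegel sets and is orthogonal to every holomorphic cuspidal $\pi$ of weight $\lambda$ with $V(\pi)\not\simeq V^{(v)}$.

\begin{proposition}\label{pr:local}
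There are error terms $\Theta_v$ such that, as Fourier series on $G(\A^\bl)$,
\[
\cH_v=\begin{cases}
\cK_v+\Theta_v&\text{if $v$ is real},\\
0&\text{if $v$ is split},\\
\cK_v&\text{if $v\notin\bl$ is inert},\\
\Theta_v&\text{if $v\in\bl$ is nonsplit}.
\end{cases}
\]
\end{proposition}

The two kinds of error term have the same origin: each is the inverse of a Laplacian applied to a theta kernel.

\subsection{Archimedean local heights}\label{ss:arch}

Let $v$ be real. Choose coordinates with $Q(x)=|y|^2+n$, where $n=|z|^2$ on $V_v$ and $n=-\rho=-|z|^2$ on $V_v^\star$. The $v$-factor of $(\mu(x),\mu(e))$ is a universal polynomial $P(y,n)$ in $y,\bar y,n$, the same for both spaces. A \emph{Fock function} on $V_v^\star$ is a polynomial times $\ee^{-2\pi(|y|^2+\rho)}$. Write $k=k_v(1,\cdot)$ and $\beta(\rho)=\int_\rho^\infty\ee^{-4\pi r}dr/r$. We let $\Box$ act on functions on $V_v^\star$ through the action of $H^\star(F_v)$.

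\begin{lem}\label{le:arch}
\begin{enumerate}
\item The function $k-\ee^{-2\pi Q}P\beta$ is a Fock function.
\item There is a Fock function $\phi^\star$ such that $\Box k_v(g,\cdot)=\omega(g)\phi^\star$ on $\{z\neq0\}$, for all $g\in G(F_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\delta_v(\ww n(b))^s=(1+b^2)^{-s}$. Its Fourier transform at $\xi>0$ is
\[
2\pi^s\Gamma(s)^{-1}\xi^{s-1/2}K_{s-1/2}(2\pi\xi),
\]
whose derivative at $s=0$ is $\kappa(\xi)=\ee^{-2\pi\xi}/\xi$. Convolving with \eqref{eq:sw}, we obtain
\begin{equation}\label{eq:k}
k(y,n)=\int_0^\infty\phi_v(y,r)\kappa(r-n)\,dr=\ee^{-2\pi(|y|^2+\rho)}\int_0^\infty\frac{P(y,r)}{r+\rho}\,\ee^{-4\pi r}dr.
\end{equation}
Since $r+\rho$ divides $P(y,r)-P(y,-\rho)$, part (1) follows.

On functions of the $K$-type of $k$, the operator $\Box$ has the form $c(A\bar A+\bar AA)+c'$, where $A=y\partial_z+\bar z\partial_{\bar y}$. We have $AQ=0$. We also have $\Box P=0$, because $h\mapsto P(h^{-1}x)$ is the component of a flat section. Furthermore,
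\[
A\beta=y\bar z\beta',\qquad A\bar A\beta=\rho\beta'+|y|^2(\rho\beta')',\qquad\rho\beta'=-\ee^{-4\pi\rho},
\]
while $\bar z$ divides $AP$ and $z$ divides $\bar AP$. By the Leibniz rule, $\Box(P\beta)$ is a polynomial times $\ee^{-4\pi\rho}$. So $\phi^\star=\Box k$ is a Fock function.

This proves (2) for $g\in B(F_v)$. Both $\phi_v$ and $g\mapsto k_v(g,x)$ have weight $l_v+2$ under $\mathrm{SO}(2)$, so it remains to show that $\phi^\star$ does too. On $T(F_v)$-invariant functions on either space, the weight operator is
\[
\Bigl(2\pi|y|^2-\frac1{2\pi}\partial_y\partial_{\bar y}\Bigr)+D_n,\qquad D_n=2\pi n-\frac1{2\pi}\partial_nn\partial_n.
\]
With $\xi=r-n$, we have
\[
(D_r-D_n)\kappa(r-n)=2\pi\xi\kappa-\frac1{2\pi}(\xi\kappa)''=0.
\]
Integrate by parts in \eqref{eq:k}; the boundary terms contain a factor $r$ and vanish. Hence $k$ has the same eigenvalue as $\phi_v$. So does $\Box k$, since the actions of $G$ and $H^\star$ commute.
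\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:local} for $v$ real]
For $t\in F$ and $g\in G(\A^\bl)$, consider the sections of $\cV^{0,0}$ given by
\[
\sigma_t(g,h)=\sum_{x\in V^\star[t]}k_v(g_v,h_v^{-1}x)\,\omega(g)\phi^v(h^{-1}x),\qquad
\vartheta(g,h)=\sum_{x\in V^\star}\omega(g)(\phi^\star\otimes\phi^v)(h^{-1}x).
\]
The term $x=0$ is absent by Definition~\ref{de:adm}(1). By Lemma~\ref{le:arch}(1), the first series converges rapidly. Its term $x$ is smooth unless $t\gg0$. In that case its only singularity is at the point orthogonal to $x$, where $\beta$ equals $-\log|\zeta|^2$ plus a smooth function of a local coordinate $\zeta$. The coefficient there is that of the special divisor. Thus Lemma~\ref{le:arch}(2) gives
\[
\Box\sigma_t+\delta_{Z_t(\phi^\infty)(g)}=\vartheta_t,
\]
where $\vartheta_t$ is the $t$-th Fourier coefficient, and $Z_t=0$ unless $t\gg0$.

So $\sigma_t-\Box^{-1}\vartheta_t$ is the Green function of Lemma~\ref{le:green} if $t\gg0$, and is zero otherwise. Integrating over $[T]$ gives $\cH_v=\cK_v+\Theta_v$, where
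\[
\Theta_v(g)=-\int_{[T]}(\Box^{-1}\vartheta)(g,\tau)\,d\tau.
\]
This is a continuous functional on $C^\infty([H^\star]/L)$ applied to a theta kernel. It is therefore defined on all of $[G]$, and is an error term by (A1).
\end{proof}

\subsection{Integral models}

Let $u\mid v$ be finite. We recall the reduction theory of these curves; see \cite{Car86,RZ96,KRZ}, \cite[\S\S4--5]{Liu12}, and \cite[\S\S5--6]{LMZ}. For the stabilizer $L_v^\flat$ of a suitable vertex lattice, the moduli problem gives normal flat projective models $\cX^\flat$ of $X_{L_v^\flat L^v}$ over $R$. They form an \'etale tower in $L^v$, and they carry the abelian schemes and the level structures away from $v$. For $L_v\subseteq L_v^\flat$, let $\cX$ be the minimal resolution of the normalization of $\cX^\flat$ in $X_L$.
\begin{description}
\item[(B1)] Unless $V_v$ is anisotropic, $\cX^\flat$ is smooth; its connected components are those of Carayol's model.
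\item[(B2)] Let $v$ be nonsplit and put $J=H^\star(F_v)$. Special divisors specialize to the basic locus, along which the completion of $\cX$ is
\[
H^\star(F)\backslash\cN\times H(\A^{\infty,v})/L^v.
\]
Here $\cN$ is a regular formal scheme with finitely many connected components, depending only on $L_v$. On it $\cV$ becomes the constant system $V_\lambda^\star$. The group $J$ acts continuously and properly, with finitely many orbits on the set $\cC$ of irreducible curves in $\cN_{\mathrm{red}}$, and these curves are projective. If $V_v$ is anisotropic, the whole special fibre is basic. Otherwise the basic locus of $\cX^\flat$ is finite.
\end{description}

\begin{lem}\label{le:large}
In the situation of \textup{(B1)}, a divisor $\cD$ with $\epsilon\cD=\cD$ satisfies the flatness condition along every component $C$ that is not contracted in $\cX^\flat$.
\end{lem}

\begin{proof}
By smoothness, the components of the special fibre of $\cX^\flat$ correspond to those of the geometric generic fibre. The group $H^{\mathrm{der}}(\A^{\infty,v})$ fixes these throughout the tower, by strong approximation. Hence the monodromy of $\cV$ on $\widetilde C$ contains an open subgroup of $H^{\mathrm{der}}(F_\ell)$. If $\lambda\neq0$, there are therefore no sections on $\widetilde C$.

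If $\lambda=0$, choose $w_i\neq v$. In the limit over $L^v$, the group $\mathrm{SL}_2(F_{w_i})$ permutes the finitely many $C$ above a given component, so it fixes each of them. Thus $\epsilon C=0$.
\end{proof}

\subsection{Vanishing at split places}

Let $v$ be split. We claim that the closures of $Z_t(\phi^\infty)$ and $Z(e)$ have disjoint images in $\cX^\flat$.

Let $(A_0,A)$ be the pair of abelian varieties at a common point, where $A_0$ has complex multiplication by the imaginary quadratic field $E_0$. The signature condition makes the dimension of $A[u^\infty]$ odd. So $A$ is not $E$-linearly isogenous to $(A_0\otimes_{E_0}E)^2$, and the two special homomorphisms $A_0\to A$ are proportional over $E$. Reading this through the level structure at a place in $\bl\setminus\{v\}$ contradicts Definition~\ref{de:adm}(1).

The curves contracted to a point of $\cX^\flat$ have a negative definite intersection matrix, and $\cV$ is constant on them. By Lemma~\ref{le:large}, we can make the closure of $Z_t(\phi^\infty)$ flat by adding such curves over its own image. The result does not meet the closure of $Z(e)$. Hence $\cH_v=0$ by Lemma~\ref{le:finite}.

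\subsection{Local heights at nonsplit places}\label{ss:nonsplit}

Let $v$ be finite and nonsplit. Let $x\in V_v^\star$ and $x'\in V_v$ have the same nonzero norm. Consider the locus in the generic fibre of $\cN$ where the quasi-homomorphism $x$ lifts and the level structure carries it into $L_vx'$. Its closure $\cZ(x',x)$ is a divisor, finite over $R$. By definition, $\cZ(x',jx)=j\cZ(x',x)$ for $j\in J$, and $\cZ(x'a,xa)=\cZ(x',x)$ for $a\in E_v^\times$. Put
\[
\cZ(x)=\sum_{x'\in L_v\backslash V_v[Q(x)]}\phi_v(x')\cZ(x',x),\qquad
\cP=\frac{\cZ(e,e)}{\deg\cZ(e,e)},\qquad m_D(x)=\cZ(x)\cdot D.
\]
The divisor $\cP$ is fixed by $T(F_v)$. By the moduli description, the closure of $Z_t(\phi^\infty)$ pulls back on $\cN\times\{h\}$ to
\begin{equation}\label{eq:unif}
\sum_{x\in V^\star[t]}\phi^{\infty,v}(h^{-1}x)\,\cZ(x)\otimes\mu(x).
\end{equation}
Intersection with the normalized closure of $z(e)_L$ is the integral over $\tau\in[T]$ of intersection with $(\cP\times\{\tau\})\otimes\mu(e)$.

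\begin{proof}[Proof of Proposition~\ref{pr:local} for $v\notin\bl$ inert]
Both sides transform alike under $B(F_v)$ and under the stabilizer of $\phi_v$, so we may take $g_v=1$. Scale the polarization by $(e,e)^{-1}$, so that $\Lambda_v$ is self-dual, and take for $L_v=L_v^\flat$ its stabilizer. Then $\cX$ is smooth, and \eqref{eq:unif} is flat by Lemma~\ref{le:large}.

The locus where $x$ lifts to a homomorphism is a horizontal divisor with reduced generic fibre \cite{KR11}, so it is $\cZ(x)$. The divisor $\cP$ is the canonical lifting. Over it, the $p$-divisible $O_{F_v}$-module \cite[\S5]{LMZ} is the product of two canonical liftings with conjugate actions of $O_{E_v}$, corresponding to $W$ and $U$.

So $x=y+z$ lifts modulo $\varpi^i$ if and only if $y\in O_{E_v}e$ and the conjugate-linear endomorphism $z$ lifts. By \cite[Proposition~3.3]{Gro86}, the endomorphism ring of the canonical lifting modulo $\varpi^i$ is $O_{E_v}+\varpi^{i-1}O_{\mathbb D}$, where $O_{\mathbb D}$ is the maximal quaternion order. Hence $m_\cP(x)=\frac12(\ord_v(Q(z)/t_0)+1)$ when $x$ is integral, and is zero otherwise. By Lemma~\ref{le:fourier}, $\log\|u\|\,m_\cP=k_v(1,\cdot)$, and so $\cH_v=\cK_v$.
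\end{proof}

From now on, let $v\in\bl$.

\begin{lem}\label{le:schwartz}
For $D=\cP$ or $D\in\cC$, the function $m_D$, extended by zero, belongs to $\sS(V_v^\star)$.
\end{lem}

\begin{proof}
Two special homomorphisms at a point of characteristic zero are proportional. So $\cZ(x)$ meets $\cP$ properly, by Definition~\ref{de:adm}(1). By the same condition, $Q(x)$ stays in a compact subset of $F_v^\times$ when $\cZ(x)\neq0$. The orbits of $J\times E_v^\times$ on $\{Q\neq0\}$ are open, and $\cZ(xa)=\cZ(x)$ for $a$ near $1$.

It therefore suffices to show that $j\mapsto j\cZ(x)\cdot D$ is locally constant with compact support. The support is compact because the action is proper. A finite intersection number is determined on an infinitesimal neighbourhood of finite order of a quasi-compact subset. An open subgroup of $J$ acts trivially there, because the action is continuous.
\end{proof}

Let $\Pi$ be the space of square-integrable $H^\star(F)$-equivariant functions $H^\star(\A^\infty)\to V_\lambda^\star$ fixed by $\epsilon$. No character occurs in it, so it is a tempered representation of $J$ by (A2). Let $\mathcal F$ be the finite-dimensional space of $H^\star(F)$-equivariant functions
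\[
\cC\times H(\A^{\infty,v})/L^v\to V_\lambda^\star
\]
fixed by $\epsilon$. Its elements are vertical divisors on $\cX$. The intersection matrix $\Delta=(C\cdot C')$ acts on $\mathcal F$ and on $\ell^2(\cC)$.

\begin{lem}\label{le:gap}
There is a compact interval in $(-\infty,0)$, depending only on $\cN$, that contains the spectrum of $\Delta$ on $\ell^2(\cC)$ and on $\mathcal F$.
\end{lem}

\begin{proof}
If $V_v$ is isotropic, then $\cC$ is a finite set of contracted curves, and $\Delta$ is negative definite. Otherwise, let $n_C$ be the multiplicity of $C$ in the special fibre. Then
\[
-(\Delta f,f)=\frac12\sum_{C\neq C'}n_Cn_{C'}(C\cdot C')\left|\frac{f(C)}{n_C}-\frac{f(C')}{n_{C'}}\right|^2.
\]
Each component of the dual graph has a proper cocompact action of $\mathrm{SL}_2(F_v)$, so it is not amenable. Hence this form is bounded above and below by positive multiples of $\|f\|^2$.

Let $J_i$ be the stabilizers of representatives of $J\backslash\cC$. Then $\ell^2(\cC)=\bigoplus_iL^2(J)^{J_i}$ and $\mathcal F=\bigoplus_i\Pi^{J_iL^v}$. On both, $\Delta$ acts by the same matrix over $C_c^\infty(J)$. Since $\Pi$ is weakly contained in $L^2(J)$, the second spectrum is contained in the first.
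\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:local} for $v\in\bl$ nonsplit]
Consider the $\mathcal F$-valued theta series
\[
\vartheta(g)(C,h)=\sum_{x\in V^\star}q_{Q(x)}(g_\infty)\,\omega(g^\infty)(m_C\otimes h\phi^{\infty,v})(x)\,\mu(x).
\]
By \eqref{eq:unif}, for $g\in G(\A^\bl)$ its coefficient $\vartheta_t(g)$ records the intersections of the closure of $Z_t(\phi^\infty)(g)$ with the basic components. Subtracting $\Delta^{-1}\vartheta_t(g)$ from that closure makes it flat. Indeed, every other component is either covered by Lemma~\ref{le:large}, or contracted to a nonbasic point and so disjoint from this divisor. By Lemma~\ref{le:finite}, $\cH_v$ equals
\begin{equation}\label{eq:error}
\Theta_v(g)=\log\|u\|\Bigl(\theta(g,m_\cP)-\int_{[T]}\sum_C(C\cdot\cP)\bigl((\Delta^{-1}\vartheta(g))(C,\tau),\mu(e)\bigr)d\tau\Bigr).
\end{equation}
This is a finite linear combination of theta series on $V^\star$, hence an error term by (A1).
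\end{proof}

\section{Proof of main results}\label{s:proof}

In this chapter, we determine every spectral component of $\cH$ and deduce Theorem~\ref{th:main}.

\subsection{Modularity}

Lemma~\ref{le:fourier} and Proposition~\ref{pr:local} give
\begin{equation}\label{eq:key}
\cH=-I'+\sum_v\Theta_v,
\end{equation}
where we put $\Theta_v=0$ at the places where it has not been defined. So $\cH$ converges and extends to a holomorphic automorphic form of weight $\lambda$ on $G(\A)$, which is $O(|a|_E^{1+\varepsilon})$. A nonzero constant term would grow like $|a|_E\prod_v|a_v|^{l_v}$. Hence $\cH\in\cA_\lambda$ if $\lambda\neq0$.

Suppose that $V(\pi)\simeq V$. Then $\pi$ is orthogonal to every $\Theta_v$, and $L(\frac12,\pi)=0$. By Lemma~\ref{le:rs}, for $\varphi\in\pi\cap\cA_\lambda$,
\begin{equation}\label{eq:right}
(\cH,\varphi)=-\frac{(L^S)'(\frac12,\pi)}{L^S(1,\eta)}\int_{N(F_S)\backslash G(F_S)}\omega(g)\phi(e)\,\ol{\varphi_{t_0}(g)}\,dg.
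\end{equation}

\subsection{Vanishing of the other components}\label{ss:vanishing}

\begin{proposition}\label{pr:wrong}
If $V(\pi)\not\simeq V$, then $\cH$ is orthogonal to $\pi$.
\end{proposition}

For $\lambda=0$ this follows from (A3). Indeed, the height then factors through the Chow group, so $\phi_v\mapsto\cH$ extends to an equivariant map on all of $\sS(V_v)$, and (A1) applies. We shall transfer the result to other weights.

Fix a finite nonsplit place $v$. For $f\in C_c^\infty(J)$, let $\|f\|$ be its operator norm on $L^2(J)$; this bounds its norm on every tempered representation. Call a sequence $(\phi_n^\star)$ in $\sS(V_v^\star)$ \emph{tempered} if it is fixed by $T(F_v)$ and by one open compact subgroup $J_0$, and
\[
\phi_n^\star=\sum_{i=1}^rf_{n,i}\cdot\phi_{(i)},
\]
where the $\phi_{(i)}\in\sS(V_v^\star)$ are fixed and each $(f_{n,i})_n$ is Cauchy for $\|\cdot\|$. Tempered sequences form a vector space stable under $G(F_v)$.

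\begin{lem}\label{le:transfer}
Let $(\phi_n^\star)$ be tempered. Suppose that $\theta(\cdot,\phi_n^\star)\to0$ for $\lambda=0$ and all admissible data away from $v$. Then the same holds for every $\lambda$.
\end{lem}

\begin{proof}
Put $P_t(\phi')(h)=\sum_{x\in V^\star[t]}\phi'(h^{-1}x)\mu(x)$. The Fourier coefficients of $\theta(\cdot,\phi^\star)$ are periods over $[T]$ of the functions $P_t(\omega(g)(\phi^\star\otimes\phi^{\infty,v}))$, which lie in the tempered representation $\Pi$.

\emph{Step 1: $\phi_n^\star(e)\to0$.} Let $\lambda=0$. We can choose admissible data away from $v$, and a translate $\phi'$ of it under $G(\A^{\infty,v})$, with $\phi'(e)\neq0$. Indeed, at places in $\bl$ we take a nonzero nonnegative function and apply $m(a)\ww$ with $a$ small. At a further split place $w$, let $\phi'_w$ restrict on $V_w[t_0]$ to the characteristic function of $L_we$. We shall shrink $L_w$, keeping the other places fixed.

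Put $L^\star=J_0L^v$. For $\phi^\star$ fixed by $J_0$, unfolding gives
\[
\Lambda(\phi^\star):=\int_{[T]}P_{t_0}(\phi^\star\otimes\phi')\,d\tau=\frac{\bigl(P_{t_0}(\phi^\star\otimes\phi'),P_{t_0}(\mathbf 1_{L^\star e})\bigr)_{L^2}}{\vol(L^\star e)}.
\]
As $L_w$ shrinks, the functions $P_{t_0}(\phi_{(i)}\otimes\phi')$ and $P_{t_0}(\mathbf 1_{L^\star e})$ stay bounded, and their $L^1$-norms are $O(\vol L^\star e)$. So the squares of their $L^2$-norms are $O(\vol L^\star e)$. Therefore
\[
|\Lambda(\phi_n^\star)-\Lambda(\phi_m^\star)|\leq c\max_i\|f_{n,i}-f_{m,i}\|,
\]
with $c$ independent of $L_w$. Letting $m\to\infty$ and using the hypothesis, we see that $\Lambda(\phi_n^\star)\to0$ uniformly in $L_w$.

For fixed $n$, only finitely many rational $x$ can contribute to $\Lambda(\phi_n^\star)$, as $V^\star$ is definite and $[T]$ is compact. For $L_w$ small, only $x=e$ does. Then $\Lambda(\phi_n^\star)=2\phi_n^\star(e)\phi'(e)$, which proves the claim.

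\emph{Step 2: $\phi_n^\star\to0$ pointwise on $\{Q\neq0\}$.} The group $J$ acts properly on this set. So $L^2(V_v^\star)$ is tempered, and $(\phi_n^\star)$ converges in it. For $\phi^\star$ fixed by $T(F_v)$, integrate over $M\ww N$ and use Plancherel's formula, first in $y$ and then in $b$:
\[
\int_{N\backslash G}|\omega(g)\phi^\star(e)|^2dg=c_1\int_{F_v}\int_{W_v}\Bigl|\int_{U_v^{(v)}}\phi^\star(y+z)\psi(bQ(z))\,dz\Bigr|^2dy\,db=c_2\|\phi^\star\|_{L^2}^2,
\]
with $c_1,c_2>0$. By Step 1 applied to translates, $\omega(g)\phi_n^\star(e)\to0$ for every $g$. Hence the $L^2$-limit is zero. The $\phi_n^\star$ are all fixed by one open subgroup of $J\times E_v^\times$, so the claim follows.

\emph{Step 3.} Let $\lambda$ be arbitrary, and let $x_0\in V^\star[t]$ with $t\gg0$. Define $\widetilde\phi_n(j)=\phi_n^\star(jx_0)$, and similarly $\widetilde\phi_{(i)}$. These lie in $C_c^\infty(J)$, and $\widetilde\phi_n=\sum_if_{n,i}*\widetilde\phi_{(i)}$. So $(\widetilde\phi_n)$ is Cauchy for $\|\cdot\|$. It is right invariant under one open compact subgroup $J_1$ containing the stabilizer of $x_0$. By Step 2 it tends to zero weakly, hence in norm. Since
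\[
P_t(\phi_n^\star\otimes\phi^{\infty,v})=\vol(J_1)^{-1}\,\widetilde\phi_n\cdot P_t(\mathbf 1_{J_1x_0}\otimes\phi^{\infty,v}),
\]
the left-hand side tends to zero in a finite-dimensional subspace of $\Pi$. The same applies to all translates under $G(\A^\infty)$. So every Fourier coefficient tends to zero. The theta series have a common level, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:wrong}]
If $V(\pi)$ and $V$ differ at two or more places, then $\pi$ is orthogonal to every $\Theta_v$. It is also orthogonal to $I'$, by \eqref{eq:zero} and Lemma~\ref{le:rs}. So assume that $V(\pi)\simeq V^{(v)}$, where $v$ is necessarily finite.

Choose an open compact subgroup $K\subset G(F_v)$ that fixes $\cH$ and $\Xi_{v,s}$. We claim that there are $\alpha\in C_c^\infty(K\backslash G(F_v)/K)$, acting as the identity on $\pi_v^K$, and $\phi^\star\in\sS(V_v^\star)$, such that
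\begin{equation}\label{eq:match}
\frac{d}{ds}\Big|_{s=0}Z_v(\alpha\Xi_{v,s},\xi)=Z_v(\Xi_{\phi^\star},\xi)
\end{equation}
for every Whittaker function $\xi$ of every tempered $\pi'_v$ with $V(\pi'_v)\simeq V_v^\star$. We use the fact that $\sS(V')^K$ is finite-dimensional if $V'$ is anisotropic. This holds because $K$-invariance bounds the supports of a function and of its Fourier transform.

Suppose that $V_v$ is anisotropic. The semisimple Hecke module $\sS(V_v)^K$ does not contain $\pi_v^K$, so we can choose $\alpha$ to kill it. Then $\alpha\Xi_{v,s}$ is $s$ times a section. The value of that section at $0$ is $\Xi_{\phi'}+\Xi_{\phi^\star}$ with $\phi'\in\sS(V_v)$, and \eqref{eq:zero} gives \eqref{eq:match}.

Suppose that $V_v^\star$ is anisotropic, and let $\alpha$ be the unit element. Only finitely many of the $\pi'_v$ have $K$-fixed vectors. The left-hand side of \eqref{eq:match} defines a vector in their direct sum. The right-hand side defines an equivariant map from $\sS(V_v^\star)$ to that sum. Every smooth compactly supported Whittaker function is $\Xi_0(\cdot,e)$ for some section, so by \eqref{eq:zero} each component of the map is nonzero. The map is therefore onto, and the claim follows.

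After averaging, we may assume that $\phi^\star$ is fixed by $T(F_v)$. Now keep $\phi_v$, $\alpha$ and $\phi^\star$ fixed, and let the weight and the data away from $v$ vary. By \eqref{eq:key}, \eqref{eq:match} and Lemma~\ref{le:rs}, the cusp form
\[
\alpha\Theta_v-\theta(\cdot,\phi^\star)
\]
is the projection of $\alpha\cH$ to the sum of the $\pi'$ with $V(\pi')\simeq V^{(v)}$. It vanishes in weight zero. By Lemma~\ref{le:transfer}, it vanishes in every weight, provided that $\Theta_v=\lim\theta(\cdot,\phi_n^\star)$ for a tempered sequence depending only on $\phi_v$.

This is trivial if $v\notin\bl$. If $v\in\bl$, choose polynomials $p_n(X)$ that converge uniformly to $1/X$ on the interval of Lemma~\ref{le:gap}. Put $D=\sum_C(C\cdot\cP)C$. By \eqref{eq:error}, the sequence
\[
\phi_n^\star=\log\|u\|\cdot m_{\cP-p_n(\Delta)D}
\]
gives the required limit. It is tempered, because $m_{jC}=jm_C$ and the matrices $p_n(\Delta)$ over $C_c^\infty(J)$ converge in norm on $\ell^2(\cC)$.

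Thus $\alpha\cH$ is orthogonal to $\pi$, and so is $\cH$.
\end{proof}

\subsection{Central derivatives of $L$-functions}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Decompose $\cA_\lambda$ orthogonally into irreducible representations. Define
\begin{equation}\label{eq:kernel}
\fI(\Phi)=\sum_\pi\frac{L'(\frac12,\pi)}{b_2(0)}\Bigl(-\frac\pi4\Bigr)^d\sum_{\varphi_1,\varphi_2}\fZ^\natural(\varphi_1,\varphi_2,\Phi)\,\varphi_1\otimes\ol{\varphi_2},
\end{equation}
where the $\varphi_i$ run through an orthonormal basis of $\pi\cap\cA_\lambda$ at a level fixing $\Phi$. This map is equivariant and satisfies (2). By (A1), only the $\pi$ with $V(\pi)\simeq V$ contribute.

For (1), it suffices to compare Fourier coefficients; absolute convergence then follows. Translating $\phi_2$, we may assume $g_2^\infty=1$. Fix $t_2=t_0$, and consider
\[
\Psi(g)=\vol^\natural(L)\sum_{t\gg0}\langle Z_t(\phi_1)_L(g),Z_{t_0}(\phi_2)_L\rangle.
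\]

\emph{Step 1: reduction to $\cH$.} Choose $\beta\in C_c^\infty(H(\A^\infty))$, supported where $\phi_2(h^{-1}e)\neq0$, with
\[
\int_{T(\A^\infty)}\beta(\tau h)\,d\tau=\ol{\phi_2(h^{-1}e)}.
\]
At inert $v\notin\bl$ we take it left invariant under the compact group $T(F_v)$ and right invariant under $L^\Diamond_v$. Put $\phi^\infty=\int\beta(h)\,h\phi_1\,dh$. The measures are compatible with $T\backslash H=V[t_0]$, so
\[
\vol^\natural(L)=\vol(V_\infty[t_0])\cdot\vol(Lx)\cdot\frac{2}{\deg Z(x)_L}\qquad\text{for }x\in V^\infty[t_0].
\]
Since heights are invariant under $H(\A^\infty)$, we obtain $\Psi=\vol(V_\infty[t_0])\,\cH(\cdot,\phi)$. Moreover,
\begin{equation}\label{eq:average}
\omega(g)\phi^\infty(e)=\int_{V^\infty[t_0]}\omega(g)\phi_1(x)\,\ol{\phi_2(x)}\,dx.
\end{equation}

We check that $\phi^\infty$ is a linear combination of $G(\A^{\infty,\bl})$-translates of admissible functions. Definition~\ref{de:adm}(1) follows from regularity. Let $v\notin\bl$ be inert, and let $L'_v$ be the stabilizer of $\Lambda_v$. The group $T(F_v)\subset L'_v$ is transitive on the isotropic lines of $V_v$, which are the ends of the Bruhat--Tits tree. So it is transitive on each sphere around the vertex $\Lambda_v$, and $T(F_v)hL_v^\Diamond=L'_vhL_v^\Diamond$ for all $h$. Hence $\phi^\infty$ is fixed by $L'_v$. By Witt's theorem for lattices, the $L'_v$-orbit of $x$ is determined by $Q(x)$ and the largest $i$ with $x\in\varpi^i\Lambda_v$. So the $B(F_v)$-translates of $\mathbf 1_{\Lambda_v}$ span $\sS(V_v)^{L'_v}$, as required.

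It follows that $\Psi$ extends to a form in $\cA_\lambda$, to which \eqref{eq:right} and Proposition~\ref{pr:wrong} apply. It remains to evaluate \eqref{eq:right} when $V(\pi)\simeq V$.

\emph{Step 2: real places.} At $v$ we have $\vol(V_v[t_0])=4\pi^2t_0$ and $|q_{t_0}(m(a))|^2=y^{l_v+2}\ee^{-4\pi t_0y}$. Harmonic projection is symmetrization in $\mathrm{Sym}^{l_v}$, so $(\mu(e),\mu(e))=\lambda_u!\lambda_{\bar u}!(2t_0)^{l_v}/l_v!$. The factor at $v$ is therefore
\[
4\pi^2t_0\cdot\frac{\lambda_u!\lambda_{\bar u}!(2t_0)^{l_v}}{l_v!}\cdot\frac{l_v!}{4(4\pi t_0)^{l_v+1}}=\frac\pi4\cdot\frac{\lambda_u!\lambda_{\bar u}!}{(2\pi)^{l_v}}=\frac\pi4\cdot\frac{L(\frac12,\pi_v)}{b_{2,v}(0)}.
\]
Here we used $L(\frac12,\pi_v)=4(2\pi)^{-l_v-2}\lambda_u!\lambda_{\bar u}!$ and $b_{2,v}(0)=\pi^{-2}$.

\emph{Step 3: finite places.} Let $S$ now be a large finite set of finite places. At $v\notin S$, the integral \eqref{eq:average} contributes $\zeta_v(2)^{-1}$, which completes $L^S(1,\eta)$ to $b_2^S(0)$. At $v\in S$, Fourier inversion gives
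\[
\int_{V_v[t_0]}\phi'\,\ol{\phi_{2,v}}=\int_{F_v}(\omega(n(b))\phi',\phi_{2,v})_{L^2}\,\psi(-t_0b)\,db.
\]
So the integral over $N\backslash G$ becomes one over $G$, and
\begin{equation}\label{eq:last}
(\Psi,\varphi)=-\frac{L'(\frac12,\pi)}{b_2(0)}\Bigl(\frac\pi4\Bigr)^d\frac{b_{2,S}(0)}{L(\frac12,\pi_S)}\int_{G(F_S)}(\omega(g)\phi_1,\phi_2)_{L^2}\,\ol{W_{\varphi,t_0}(g)}\,dg.
\end{equation}
The last integral converges absolutely. Indeed, take $g=n(b)m(a)k$ and $y=|a|_E$. The absolute value of the matrix coefficient, integrated over the centre, is $O((y/\max(1,|b|,y)^2)^{1-\varepsilon})$. The Whittaker function is $O(y^{1/2-\varepsilon})$ and vanishes for large $y$.

Finally, average the integrand on the left over an open compact subgroup fixing $\phi_2$. This replaces $W_{\varphi,t_0}(g)$ by $\sum_{\varphi_2}(\pi(g)\varphi,\varphi_2)W_{\varphi_2,t_0}(1)$. Since $-(\pi/4)^d=(-1)^{d+1}(-\pi/4)^d$, formula \eqref{eq:last} becomes
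\[
(\Psi,\varphi)=\frac{L'(\frac12,\pi)}{b_2(0)}\Bigl(-\frac\pi4\Bigr)^d\sum_{\varphi_2}\fZ^\natural(\varphi,\varphi_2,\phi_1\otimes\ol{\phi_2})\,\ol{W_{\varphi_2,t_0}(1)}.
\]
Thus $\Psi(g_1)\ol{q_{t_0}(g_2)}$ is the Fourier coefficient of \eqref{eq:kernel} of index $t_0$ in the second variable. This proves (1).
\end{proof}

\begin{thebibliography}{Liu26b}

\bibitem[Bei87]{Bei87} A.~Beilinson, \emph{Height pairing between algebraic cycles}, Lecture Notes in Math. 1289, Springer, 1987.
\bibitem[BY09]{BY09} J.~Bruinier and T.~Yang, \emph{Faltings heights of CM cycles and derivatives of $L$-functions}, Invent. Math. 177 (2009).
\bibitem[Bry89]{Bry89} J.-L.~Brylinski, \emph{Heights for local systems on curves}, Duke Math. J. 59 (1989).
\bibitem[BS91]{BS91} M.~Burger and P.~Sarnak, \emph{Ramanujan duals II}, Invent. Math. 106 (1991).
\bibitem[Car12]{Car12} A.~Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).
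\bibitem[Car86]{Car86} H.~Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).
\bibitem[Du]{Du} T.~Du, \emph{Modularity of Heegner cycles and arithmetic inner products on Kuga--Sato varieties}, arXiv:2611.31153.
\bibitem[ES18]{ES18} S.~Ehlen and S.~Sankaran, \emph{On two arithmetic theta lifts}, Compositio Math. 154 (2018).
\bibitem[GG11]{GG11} Z.~Gong and L.~Greni\'e, \emph{An inequality for local unitary theta correspondence}, Ann. Fac. Sci. Toulouse Math. 20 (2011).
\bibitem[Gro86]{Gro86} B.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986).
\bibitem[GZ86]{GZ86} B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).
\bibitem[HKS96]{HKS96} M.~Harris, S.~Kudla and W.~Sweet, \emph{Theta dichotomy for unitary groups}, J. Amer. Math. Soc. 9 (1996).
\bibitem[KR11]{KR11} S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura varieties I}, Invent. Math. 184 (2011).
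\bibitem[KRY06]{KRY06} S.~Kudla, M.~Rapoport and T.~Yang, \emph{Modular forms and special cycles on Shimura curves}, Ann. of Math. Studies 161, 2006.
\bibitem[KRZ]{KRZ} S.~Kudla, M.~Rapoport and T.~Zink, \emph{On the $p$-adic uniformization of unitary Shimura curves}, M\'em. Soc. Math. Fr. (2024).
\bibitem[KS97]{KS97} S.~Kudla and W.~Sweet, \emph{Degenerate principal series representations for $\mathrm{U}(n,n)$}, Israel J. Math. 98 (1997).
\bibitem[LL21]{LL21} C.~Li and Y.~Liu, \emph{Chow groups and $L$-derivatives of automorphic motives for unitary groups}, Ann. of Math. 194 (2021).
\bibitem[LZ22]{LZ22} C.~Li and W.~Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. 35 (2022).
\bibitem[LS]{LS} D.~Lilienfeldt and A.~Shnidman, \emph{Derivatives of Rankin--Selberg $L$-functions and heights of generalized Heegner cycles}, preprint.
\bibitem[Liu11a]{Liu11} Y.~Liu, \emph{Arithmetic theta lifting and $L$-derivatives for unitary groups, I}, Algebra Number Theory 5 (2011).
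\bibitem[Liu11b]{Liu12} Y.~Liu, \emph{Arithmetic theta lifting and $L$-derivatives for unitary groups, II}, Algebra Number Theory 5 (2011).
\bibitem[Liu26a]{Liu26a} Y.~Liu, \emph{Archimedean arithmetic Siegel--Weil formula for general weights over Shimura curves}, arXiv:2605.01646.
\bibitem[Liu26b]{Liu26b} Y.~Liu, \emph{Motivic generating functions and $L$-derivatives of cohomological automorphic representations}, arXiv:2611.10478.
\bibitem[LMZ]{LMZ} Y.~Luo, A.~Mihatsch and Z.~Zhang, \emph{Unitary Shimura varieties at ramified primes and arithmetic transfer}, arXiv:2504.17484.
\bibitem[Pau98]{Pau98} A.~Paul, \emph{Howe correspondence for real unitary groups}, J. Funct. Anal. 159 (1998).
\bibitem[PCD]{PCD} \emph{Periods and central $L$-derivatives for unitary groups}, preprint, arXiv:2612.41199.
\bibitem[Qiu]{Qiu} C.~Qiu, \emph{Modularity and heights of CM cycles on Kuga--Sato varieties}, arXiv:2105.12561.
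\bibitem[RZ96]{RZ96} M.~Rapoport and T.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.
\bibitem[Rog90]{Rog90} J.~Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Studies 123, 1990.
\bibitem[YZZ13]{YZZ13} X.~Yuan, S.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies 184, 2013.
\bibitem[Zha97]{Zha97} S.~Zhang, \emph{Heights of Heegner cycles and derivatives of $L$-series}, Invent. Math. 130 (1997).
\bibitem[Zha21]{Zha21} W.~Zhang, \emph{Weil representation and arithmetic fundamental lemma}, Ann. of Math. 193 (2021).

\end{thebibliography}

\end{document}
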